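# Surface tension bounds the barriers of the mosaic state: optimal inequalities between θ and ψ

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Random First-Order Transition (RFOT) theory of glasses contains two unknown exponents. The mismatch between amorphous states on scale $R$ costs $R^\theta$, and the relaxation barrier grows with the point-to-set length as $\ell^{*\psi}$. The usual expectation is $\psi\ge\theta$. We define the mismatch without reference to metastable states, and prove bounds in the opposite direction for all lattice models with finitely many spin values and bounded finite-range interactions. If all exponential moments of the equilibrium mismatch scale with exponent θ, then $\psi\le\theta$. If only its ordinary moments do, then $\psi\le d-2+1/(d-\theta)$. Explicit models attain both bounds for every $\theta\in(0,d-1]$, whereas $\psi\ge\theta$ can fail. The generalised Adam-Gibbs relation and logarithmic aging follow as inequalities.

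### List of main symbols

- $\ell^*$, $\tau$: point-to-set length and relaxation time
- $M$: mismatch free energy, in units of the temperature $T=1/\beta$
- $K=\Upsilon/T$: reduced surface tension
- $J$: bound on the local interaction, in units of $T$
- $\kappa=d-1-\theta$: decay exponent of the tension per unit area
- $\Sigma(t)$: configurational entropy on the time scale $t$
- $c$: constant depending only on $d$ and θ, which may change from line to line

## I. Introduction

### A. The mosaic argument and its two exponents

Freeze a liquid outside a cavity of size $R$. According to RFOT [1–3], the interior gains a free energy $T\Sigma R^d$ by leaving the state selected by the boundary, and pays $\Upsilon R^\theta$ for the mismatch. The balance fixes the mosaic length. Relaxation is then assumed to be activated on that scale:

$$\ell^*\sim\left(\frac{\Upsilon}{T\Sigma}\right)^{\frac1{d-\theta}},\qquad T\ln\tau\sim\Delta_0\,\ell^{*\psi}.\tag{1}$$

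The second step is much less secure than the first. Kirkpatrick, Thirumalai and Wolynes (KTW) proposed $\psi=\theta=d/2$ and $\Delta_0\sim\Upsilon$, which gives the Adam-Gibbs law [2]. In their assessment of the theory [1], Biroli and Bouchaud follow Fisher and Huse [4] and expect $\psi\ge\theta$. They note that simulations giving $\psi\approx1$ and $\theta\approx2$ [5] conflict with this. They also count the definition of the surface tension, and the origin of ψ and $\Delta_0$, among the main unresolved points.

The surface tension does not appear in the general rigorous bounds. Montanari and Semerjian proved $\ln\tau\lesssim\ell^{*d}$, and asked which further conditions would bring their bounds closer to the true relaxation time [6]. The classical estimate for a box with a frozen boundary has exponent $d-1$ [7].

### B. What is proved here

We show that the static mismatch limits the barrier. The strength of the limit depends on the fluctuations of the mismatch.

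| What scales with exponent θ | Bound on ψ | For $d=3$, $\theta=3/2$ |
|---|---|---|
| nothing assumed [6] | $d$ | $3$ |
| nothing assumed, frozen box [7] | $d-1$ | $2$ |
| all moments of $M$ | $d-2+\frac1{d-\theta}$ | $5/3$ |
| all exponential moments of $M$ | $\theta$ | $3/2$ |

The last two lines are Theorem 1, and Section IV shows that neither can be improved. The last line is one half of KTW's relation $\psi=\theta$.

The obstacle in the proof is the following. Moving an interface requires steps on the interface, then kinks on the steps, and so on. The configurations met along the way are exponentially unlikely, while our hypotheses concern equilibrium averages. An exact reweighting identity connects the two.

## II. Surface tension without states

### A. Models, cavities and time scales

Let $V\subset\mathbb Z^d$, $d\ge2$, be a finite cube. No bound below depends on its size. Each spin takes $q$ values, and $H=\sum_X\Phi_X$, where the sets $X$ have diameter at most one in the maximum norm. Any finite range reduces to this case by grouping spins into blocks. Translation invariance is not assumed. We fix $J\ge\max(1,\ln q)$ such that

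$$\beta\sum_{X\ni x}\|\Phi_X\|_\infty\le J\quad\text{for all }x .$$

The Gibbs measure is π. We write $\pi_U$ and $\mathrm{Var}_U$ for the average and the variance given the spins outside $U$. An **equilibrium pair** $(\alpha,\gamma)$ for $U$ is the outcome of the cavity experiment: draw α from π, then obtain γ by resampling $U$ with the outside frozen. Thus

$$\pi(\mathrm{Var}_U\,g)=\tfrac12\,\mathbb E\,[g(\alpha)-g(\gamma)]^2 .$$

The dynamics $P_t$ is the single-spin heat bath, with rate one per site. Its Dirichlet form is $\mathcal E=\mathcal E_V$, where $\mathcal E_U(g)=\sum_{x\in U}\pi(\mathrm{Var}_x\,g)$.

For an observable $f$ with values in $[0,1]$, the point-to-set correlation and the time correlation are

$$G(\Lambda)=\mathrm{Var}(\pi_\Lambda f),\qquad C(t)=\mathrm{Cov}(f,P_tf).$$

Fix $0<\varepsilon<1/8$. The length $\ell^*$ is the smallest side $\ell\ge2$ of a cube Λ with $G(\Lambda)\le\varepsilon$. The time τ is the first time at which $C(t)\le2\varepsilon$. These are essentially the definitions of [6].

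### B. The mismatch free energy

A **cut** of a box $U$ divides it, along a coordinate axis, into three consecutive non-empty slabs $A_1,B,A_2$. We call $B$ the film and $A_1,A_2$ its walls. Subscripts 1 and 2 denote restrictions of a configuration to the walls.

Fix the spins outside $U$. Let $F(\sigma_1,\sigma_2)$ be the free energy of the film between frozen walls, including all interactions that meet $B$. For two configurations that agree outside $U$, set

$$M=\beta\,[F(\gamma_1,\alpha_2)+F(\alpha_1,\gamma_2)-F(\alpha_1,\alpha_2)-F(\gamma_1,\gamma_2)].\tag{2}$$

This is the cost of exchanging one wall between two films. Bulk and single-wall terms cancel. In the mosaic picture, a film of size $R$ has $M\approx2\beta\Upsilon_{\alpha;\gamma}R^\theta$. The geometry is the "sandwich" of Gradenigo et al., who measured the corresponding energy difference [8].

We also need the cost of a single gluing. With all probabilities conditioned on the outside of $U$, define

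$$k(\sigma_1,\sigma_2)=\frac{\pi_U(\sigma_1,\sigma_2)}{\pi_U(\sigma_1)\,\pi_U(\sigma_2)},\qquad w=-\ln k(\gamma_1,\alpha_2).$$

No interaction joins the two walls. Hence $\ln k$ equals $-\beta F$ up to single-wall terms, and

$$e^{-M}=\frac{k(\gamma_1,\alpha_2)\,k(\alpha_1,\gamma_2)}{k(\alpha_1,\alpha_2)\,k(\gamma_1,\gamma_2)}.\tag{3}$$

In an equilibrium pair, condition on the outside and on $(\gamma_1,\alpha_2)$. The law of $(\alpha_1,\gamma_2)$ is then $\pi_U(\alpha_1)\pi_U(\gamma_2)$ times the denominator of (3). Summing over it, and using Jensen's inequality, gives

$$e^{-w}=\mathbb E[e^{-M}\mid\text{outside},\gamma_1,\alpha_2],\qquad w\le\mathbb E[M\mid\text{outside},\gamma_1,\alpha_2].\tag{4}$$

Exchanging the second walls of α and γ reverses the sign of $M$. The first identity therefore also gives $|w|\le\max M$.

### C. Three ways of having an exponent θ

Fix $\theta\in(0,d-1]$. For a film of width $b$ and lateral sides $L_1,\dots,L_{d-1}$, put

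$$\mu=b^{-\kappa}\prod_{i}\max(L_i,b).$$

This counts $b^\theta$ for each patch of size $b$, as in the scaling form of [8]. We consider three hypotheses, with $K,s,p\ge1$ and averages over equilibrium pairs:

$$\textbf{(U)}\ \ \max M\le K\mu,\qquad \textbf{(E}_s\textbf{)}\ \ \frac1s\ln\mathbb E\,e^{sM}\le K\mu,\qquad \textbf{(T}_p\textbf{)}\ \ \big(\mathbb E\,M_+^p\big)^{1/p}\le K\mu .$$

The letters stand for uniform, exponential and typical. A hypothesis holds *in* Λ if it holds for every cut of every box $U\subseteq\Lambda$. By (4) and Jensen's inequality, each hypothesis implies the same bound with $w$ in place of $M$.

All three are static, and all three hold in every model with $\theta=d-1$ and $K=4J$. They therefore define surface exponents for any model in our class.

## III. From surface tension to barriers

### A. The main inequality

For $\ell\ge2$ and $0<\delta\le1$, let

$$\mathcal B(\ell,\delta)=c\times\begin{cases}K\ell^\theta+J&\text{under (U)},\\[2pt] \big(K+\ln\frac1\delta\big)\,\ell^{\,\theta+5d/s}+J&\text{under (E}_s),\\[2pt] \big(K\delta^{-1/p}+J\big)\,\ell^{\,\psi_p}&\text{under (T}_p),\end{cases}\qquad \psi_p=d-2+\frac{p+1}{p(d-\theta)+1}.$$

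Note that $\theta\le\psi_p\le d-1$.

**Theorem 1.** *Let Λ be a cube of side $\ell^*$ with $G(\Lambda)\le\varepsilon$, in which one of the three hypotheses holds. Then*

$$\ln\tau\le\mathcal B(\ell^*,\varepsilon^2)+2\ln(1/\varepsilon).$$

To read off exponents, consider a family of systems with $\ell^*\to\infty$ and with the energy scale $TJ$ bounded. Set

$$\psi=\limsup\frac{\ln_+(T\ln\tau)}{\ln\ell^*}.$$

Suppose that $\Upsilon=TK$ stays bounded for each fixed $s$ or $p$. Letting $s$ or $p$ tend to infinity gives

$$\boxed{\ (\mathrm E_s)\text{ for all }s\ \Rightarrow\ \psi\le\theta,\qquad(\mathrm T_p)\text{ for all }p\ \Rightarrow\ \psi\le d-2+\frac1{d-\theta}.\ }\tag{5}$$

For example, Gaussian fluctuations with a variance of the order of the mean correspond to $K\propto s$. The choice $s\approx\ln\ell^*$ then gives $\ln\tau=O(\ell^{*\theta}\ln\ell^*)$.

The theorem follows from an estimate inside the cavity.

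**Proposition.** *Let $(\alpha,\gamma)$ be an equilibrium pair for a box Λ with sides at most ℓ, in which one of the hypotheses holds. On an enlarged probability space there is an event $\mathcal G$, of probability at least $1-\delta$, such that for every function $g$*

$$\mathbb E\big[\mathbf 1_{\mathcal G}\,(g(\alpha)-g(\gamma))^2\big]\le e^{\mathcal B(\ell,\delta)}\,\mathcal E_\Lambda(g).\tag{6}$$

*Under (U), $\mathcal G$ has probability one.*

We use the classical estimate obtained by sweeping a sharp interface through a box [7]. If $U$ has cross-section $S$ perpendicular to some axis, then

$$\pi(\mathrm{Var}_U\,g)\le|U|\,e^{12JS}\,\mathcal E_U(g).\tag{7}$$

Its proof is recalled in Appendix A.

### B. Patchworks: proof of (6) under (U) and (E$_s$)

**One gluing.** Take a cut of $U$ and a pair $(\alpha,\gamma)$ that agree outside $U$. Define a patchwork η by copying γ on $A_1$, copying α on $A_2$ and outside $U$, and sampling the film from the Gibbs measure given everything else. Then α and η differ only in $A_1\cup B$, while η and γ differ only in $B\cup A_2$.

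Suppose that $(\alpha,\gamma)$ is an equilibrium pair. Given α, the wall $\gamma_1$ has law $\pi_U(\gamma_1)$, and

$$e^{-w}\,\pi_U(\gamma_1)=\pi_U(\gamma_1\mid\alpha_2).$$

So after reweighting by $e^{-w}$, the pair $(\alpha,\eta)$ is exactly an equilibrium pair for $A_1\cup B$. By symmetry, the same weight makes $(\eta,\gamma)$ an equilibrium pair for $B\cup A_2$.

**The tree.** Start from Λ and repeat the construction on the two smaller boxes, each carrying its new pair. Always cut the longest side $L$, with walls of thickness $\lfloor L/3\rfloor$. Stop when all sides are at most 2.

A cut multiplies the side concerned by at most $4/5$. Hence $d$ successive generations multiply the longest side by at most $4/5$. The depth $n$ and the number of leaves $N$ thus satisfy

$$n\le5d\ln\ell,\qquad N\le2^n\le\ell^{4d}.$$

Each film has $b\ge L/3$, so $\mu\le3^{d-1}L^\theta$. Let $u_j$ be the value of $K\mu$ at the $j$-th cut along a branch. Summing a geometric series,

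$$\sum_ju_j\le cK\ell^\theta.\tag{8}$$

Read from left to right, the pairs at the leaves form a path from α to γ.

Fix a branch. Let $w_j$ be the cost of its $j$-th gluing, and let $W_j=w_1+\dots+w_j$. Iterating the reweighting gives an identity of Jarzynski's type [9]:

$$\text{under the weight }e^{-W_j},\text{ the pair at depth }j\text{ is an equilibrium pair for its box.}\tag{9}$$

Let $\mathcal G$ be the event that the total work $W$ is at most $u$ on every branch. We apply the Cauchy-Schwarz inequality along the path and insert $\mathbf 1_{\mathcal G}\le e^{u-W}$ at each leaf. By (9), and by (7) for boxes of side at most 2,

$$\mathbb E\big[\mathbf 1_{\mathcal G}(g(\alpha)-g(\gamma))^2\big]\le2Ne^{u}\sum_{\text{leaves }U}\pi(\mathrm{Var}_U\,g)\le N^2e^{u+cJ}\,\mathcal E_\Lambda(g).\tag{10}$$

Under (U), Eq. (8) allows $u=cK\ell^\theta$ with probability one. Since $\ln N\le c\ell^\theta$, this proves (6) in that case.

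**The tail of the work.** Under (E$_s$), the actual pair at depth $j-1$ is not in equilibrium, so the hypothesis does not apply to it directly. It does apply after the reweighting (9):

$$\mathbb E\,e^{sw_j-W_{j-1}}\le e^{su_j}.\tag{11}$$

Define

$$a_j=\frac1{(1+1/s)^j-1},\qquad\Psi_j=\frac1{a_j}\ln\mathbb E\,e^{a_jW_j}.$$

Then $a_1=s$ and $\Psi_1\le u_1$. For $j\ge2$, put $\lambda=a_j/s\in(0,1)$. The definition of $a_j$ gives $(1-\lambda)a_{j-1}=a_j(1+1/s)$, and therefore

$$a_jW_j=\lambda\,(sw_j-W_{j-1})+(1-\lambda)\,a_{j-1}W_{j-1}.$$

Hölder's inequality and (11) yield

$$\Psi_j\le u_j+(1+1/s)\,\Psi_{j-1}.$$

Set $\rho=(1+1/s)^n\le\ell^{5d/s}$. We obtain $\Psi_j\le\rho\sum_iu_i$ and $1/a_j\le\rho$. Markov's inequality gives $\mathbb P(W_j>\Psi_j+y/a_j)\le e^{-y}$. By a union bound over the leaves, $\mathbb P(\mathcal G)\ge1-\delta$ for

$$u=\rho\,\big[cK\ell^\theta+\ln(N/\delta)\big].$$

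Inserting this in (10) proves (6). ∎

### C. Walls and steps: proof of (6) under (T$_p$)

Here we glue only once. We place interfaces at regular intervals and pass from one to the next using (7).

Slice Λ along the first axis into films $B_1,\dots,B_N$ of width $b\le\ell$, the last one possibly thinner. Set $\eta^1=\alpha$ and $\eta^N=\gamma$. For $1<j<N$, let $\eta^j$ be the patchwork of $(\alpha,\gamma)$ with film $B_j$, and let $w^{(j)}$ be its cost. This cost is a function of $\eta^j$, and the law of $\eta^j$ is $e^{w^{(j)}}\pi$.

Let $\mathcal G$ be the event that all the $w^{(j)}$ are at most

$$u=\Big(\frac{\ell}{b\,\delta}\Big)^{1/p}K\,\ell^{d-1}b^{-\kappa}.$$

There are at most $\ell/b$ of them, so Markov's inequality gives $\mathbb P(\mathcal G)\ge1-\delta$.

The configurations $\eta^j$ and $\eta^{j+1}$ agree outside $U_j=B_j\cup B_{j+1}$. With $g_j=g-\pi_{U_j}g$, it follows that

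$$g(\alpha)-g(\gamma)=\sum_{j<N}\big[g_j(\eta^j)-g_j(\eta^{j+1})\big].$$

On $\mathcal G$, the law of each $\eta^j$ is at most $e^u\pi$. The box $U_j$ has cross-section at most $2b\ell^{d-2}$ perpendicular to the second axis. The Cauchy-Schwarz inequality and (7) give

$$\mathbb E\big[\mathbf 1_{\mathcal G}(g(\alpha)-g(\gamma))^2\big]\le4Ne^u\sum_j\pi(\mathrm{Var}_{U_j}g)\le8\ell^{d+1}e^{\,u+24Jb\ell^{d-2}}\,\mathcal E_\Lambda(g).$$

If $N=1$, the final bound follows directly from (7).

The two terms in the exponent are the cost of an interface and the cost of a step of height $b$. They balance for $b=\lceil\ell^{\zeta}\rceil$ with $\zeta=(p+1)/[p(d-\theta)+1]\le1$. Then $u\le K\delta^{-1/p}\ell^{\psi_p}$ and $b\ell^{d-2}\le2\ell^{\psi_p}$, which proves (6). ∎

### D. Back to the bulk: proof of Theorem 1

In the real dynamics the outside of the cavity moves too. To handle this, let $f_0=f-\pi(f)$ and $g=P_tf_0$. By the spectral theorem, $\pi(g^2)=C(2t)\le C(t)$ and $\mathcal E(g)\le1/t$. Since $\pi(f_0^2)\le1/4$,

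$$C(t)=\pi\big(g\,\pi_\Lambda f_0\big)+\pi\big(f_0\,(g-\pi_\Lambda g)\big)\le\sqrt{G(\Lambda)\,C(t)}+\tfrac12\sqrt{\pi(\mathrm{Var}_\Lambda g)}.$$

Bound the first square root by $[G(\Lambda)+C(t)]/2$. The values of $g$ lie in an interval of length one, so (6) gives

$$C(t)\le G(\Lambda)+\sqrt{\tfrac12\big(\delta+e^{\mathcal B(\ell^*,\delta)}/t\big)}.$$

The choice $\delta=\varepsilon^2$ and $t=e^{\mathcal B}/\varepsilon^2$ gives $C(t)\le2\varepsilon$. ∎

### E. Consequences: Adam-Gibbs and aging

In finite dimensions, metastable states must be counted on a given time scale [10]. We define $\Sigma(t)$ as the total entropy minus the entropy explored in time $t$, per site. With $\mathcal S$ the Shannon entropy,

$$|V|\,\Sigma(t)=\mathcal S(\pi)-\sum_z\pi(z)\,\mathcal S\big(P_t(z,\cdot)\big).$$

For a quench from an initial law ν, the excess free energy per site is $\delta f(t)=T\,D(\nu P_t\|\pi)/|V|$, where $D$ is the relative entropy.

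**Theorem 2.** *Suppose that one of the three hypotheses holds in $V$. For every integer $R\ge1$,*

$$\ln t\ge c\,\mathcal B\Big(2R,\frac1{JR^d}\Big)\quad\Longrightarrow\quad\Sigma(t)\le cKR^{\theta-d}.$$

*Under (U), the same bound holds for $\beta\,\delta f(t)$, for every initial law.*

The proof is in Appendix B. Under (U), take $R$ to be the integer part of a small multiple of $(\ln t/K)^{1/\theta}$. For $\ln t\ge c(K+J)$ this gives

$$\ln t\le c\,\frac\Upsilon T\left(\frac{\Upsilon}{T\,\Sigma(t)}\right)^{\frac\theta{d-\theta}},\qquad\qquad\delta f(t)\le c\,\Upsilon\left(\frac{T\ln t}{\Upsilon}\right)^{-\frac{d-\theta}\theta}.\tag{12}$$

The first inequality limits the lifetime of states that carry a configurational entropy Σ. It is Eq. (1) with $\psi=\theta$ and $\Delta_0\propto\Upsilon$. For $\theta=d/2$ it has the Adam-Gibbs form $\ln t\le cK^2/\Sigma$. The second has the form of the aging law conjectured in Section IV-D of [1], with the same values of ψ and $\Delta_0$.

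## IV. Can one do better?

The first two models below are defined on $V=\{1,\dots,\ell\}^d$, with $\ell=2^m\ge8$. Independent copies can be used to tile a larger volume.

In each direction, "plane $n$" denotes the bonds between layers $n$ and $n+1$. Let $2^{v(n)}$ be the largest power of two dividing $n$, and set

$$j_n=2^{-\kappa v(n)}.$$

We use two elementary facts.

* **Isoperimetry.** Let $X$ be a subset of a cube of side ℓ, in any dimension. If $N_X$ axis-parallel lines meet both $X$ and its complement, then
$$\min(|X|,|X^c|)\le\ell N_X/2.\tag{13}$$
Indeed, the Efron-Stein inequality gives $|X||X^c|/(|X|+|X^c|)\le\ell N_X/4$.

* **Bottlenecks.** The stationary dynamics visits $\{H\ge\Delta\}$ before time $t$ with probability at most $(1+\ell^dt)\,\pi(H\ge\Delta)$.

In both models we will check that π concentrates equally on the all-plus and all-minus configurations, that every single-spin path between them meets $\{H\ge\Delta\}$, and that $\pi(H\ge\Delta)\le e^{-\beta\Delta/2}$ with $\beta\Delta\gg\ln\ell$.

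Take $f=\mathbf 1[\sigma_x=+]$. Then $G(\Lambda)\to1/4$ for every proper sub-cube, since one frozen spin reveals the state. The bottleneck bound gives $C(e^{\beta\Delta/4})\to1/4$. Hence

$$\ell^*=\ell,\qquad T\ln\tau\ge\Delta/4.\tag{14}$$

### A. Weak planes: ψ = θ

Take Ising spins, and let a bond of plane $n$ cost $j_n$ when its two spins differ. Set $\beta=2(d+2^d+1)\ln\ell$.

A film of width $b$ involves $b+1$ consecutive planes, and one of them has $2^{v(n)}>b/2$. Removing that plane would make $M$ vanish. So $M\le2\beta(b/2)^{-\kappa}S$, where $S$ is the cross-section. Thus (U) holds with $\Upsilon=2^d$.

A path between the two ground states passes through a configuration with exactly $\ell^d/2$ plus spins. By (13), this configuration has at least $\ell^{d-1}$ broken bonds, each costing at least $\ell^{-\kappa}$. We may therefore take $\Delta=\ell^\theta$. Appendix C proves

$$\sum_{\sigma\text{ non-constant}}e^{-\beta H(\sigma)/2}\le\frac1{\ell-1},\tag{15}$$

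which gives the other two properties. Equation (14) and Theorem 1 now yield

$$T\ln\tau\asymp\ell^{*\theta}.$$

With a weak field added, the same model saturates the aging bound in (12); see Appendix C.

### B. Lubricated walls: ψ = d − 2 + 1/(d − θ)

We now show that the weaker bound under (T$_p$) is not an artefact of the proof. Let each spin be $+$, $-$, or one of $d$ "lubricants" labelled $1,\dots,d$. A bond in direction $i$, belonging to plane $n$, costs

* $0$ if its two spins are equal;
* $j_n$ if one spin is lubricant $i$ and the other is $+$ or $-$;
* $1$ in all other cases.

Each lubricant spin costs an additional $\ell^{-d}$. The only ground states are all-plus and all-minus. We take β large for each ℓ, so that π concentrates on them and $\pi(H\ge\Delta)\le e^{-\beta\Delta/2}$ for the Δ defined below.

**The typical tension has exponent θ.** Except with a probability exponentially small in β, both members of an equilibrium pair are ground states. Then $M=0$, unless $U=V$ and the two are opposite.

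In that case, consider a film of width $b$ normal to direction $i$. Two of its $b+1$ planes have $2^{v(n)}>b/4$. Filling the space between them with lubricant $i$ shows that

$$F(+,-),\ F(-,+)\le2(b/4)^{-\kappa}\ell^{d-1}+1 .$$

Also $\beta F(+,+)$ and $\beta F(-,-)$ are at least $-\ell^d\ln q$. On the exceptional event $M\le4J\ell^{d-1}$, which contributes nothing to a given moment as $\beta\to\infty$. For β large enough, (T$_p$) therefore holds for all $p\le\ell$, with $\Upsilon=4^{d+1}$.

**The barrier is larger.** Set

$$r=\ell^{1/(d-\theta)},\qquad\epsilon_0=\frac1{8d},\qquad\Delta=\epsilon_0\,r\,\ell^{d-2}=\epsilon_0\,r^{-\kappa}\ell^{d-1}.$$

Consider a single-spin path that starts from all-plus and keeps $H<\Delta$. Let $X_i$ be the set occupied by lubricant $i$, and let $x_i=|X_i|/(r\ell^{d-1})$.

Suppose a line in direction $i$ contains at least one, but fewer than $r$, sites of $X_i$. A maximal run of such sites ends at positions $n<n'$ with $n'-n<r$. One of these has $2^{v}<r\le\ell$, with the convention $v(0)=\infty$. It is thus an interior plane, and the bond there costs at least $r^{-\kappa}$. There are consequently at most $\epsilon_0\ell^{d-1}$ such lines. In total, at most $(x_i+\epsilon_0)\ell^{d-1}$ lines in direction $i$ meet $X_i$.

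If $x_i\le1/4$, it follows that $X_i$ fills less than half of each layer normal to $i$. Within such a layer, every boundary bond of $X_i$ costs 1. Applying (13) layer by layer gives $|X_i|\le\ell\Delta/2$, that is, $x_i\le\epsilon_0/2$.

One move changes $x_i$ by at most $1/8$. By induction, $x_i\le\epsilon_0/2$ along the entire path.

A non-constant line in direction $i$ either meets $X_i$ or contains a bond of cost 1. The number of non-constant lines is therefore at most

$$d\big(\tfrac32\epsilon_0\ell^{d-1}+\Delta\big)\le\tfrac5{16}\,\ell^{d-1}.$$

By (13), the plus spins never number $\ell^d/2$, so the path cannot reach all-minus. Equations (14) and (5) give

$$\psi=d-2+\frac1{d-\theta}.$$

This exceeds θ whenever $\theta<d-1$. The Fisher-Huse possibility $\psi>\theta$ does occur when θ describes only the typical tension, and (5) gives the largest possible excess.

### C. Is there a converse?

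Not in general. Fill space with independent, arbitrarily long Ising chains of unit coupling along the first axis. This is a stack of the toy models of Appendix B of [1], and $\ell^*\asymp\xi=-1/\ln\tanh\beta\asymp e^{2\beta}$.

Cut a cube of side $\ell^*$ into thirds along the chains. Each chain contributes $\tilde J(\alpha_1-\gamma_1)(\alpha_2-\gamma_2)$ to $M$, where the spins are those adjacent to the film and $\tanh\tilde J=(\tanh\beta)^{b+1}$. The mean of this term is $2\tilde J$ times the mean conditional covariance of the two wall spins. It stays bounded away from zero, because the effective couplings across the three thirds are all of order one.

Hence $\mathbb EM\asymp\ell^{*(d-1)}$, and $\theta=d-1$ under each definition. Yet Glauber's solution [11] gives $C(t)\le\frac14e^{-(1-\tanh2\beta)t}$. So $\tau=O(\ell^{*2})$ and $\psi=0$.

Here the mismatch is paid one chain at a time, and entropy compensates each payment. A derivation of $\psi\ge\theta$ thus needs a further assumption, such as the absence of states with intermediate overlap.

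## V. Comparison with other approaches

Building a path by repeatedly inserting intermediate configurations goes back to Mikheev, Drossel and Kardar [12]. They combined this idea with simulations and scaling arguments to obtain $\psi=\theta$ for flux lines. Amoruso, Hartmann and Moore used a hierarchical construction numerically in spin glasses [13].

On the rigorous side, Lubetzky and Sly bounded the influence between the two sides of a rectangle, uniformly in the boundary conditions, and deduced polynomial relaxation of the critical planar Ising model by recursive bisection [14]. Our cavity estimate under (U) is a natural extension of that recursion.

The balance between walls and steps resembles Martinelli's bound $\exp(L^{1/2+\epsilon})$ for the planar Ising model with plus boundary [15]. That bound has since been much improved [16], most recently by Ganguly and Gheissari using weak Poincaré inequalities, of which (6) is also an instance. Those works rely on the structure of the Ising model.

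To our knowledge, the new elements here are the bounds under the equilibrium hypotheses (E$_s$) and (T$_p$), the reweighting argument (9)–(11), the θ-dependent inequalities (12), and the optimality of (5). The upper bounds need neither monotonicity nor any knowledge of the phases.

## VI. Discussion and conclusions

### A. What has been gained

* The amorphous surface tension has a definition, Eq. (2), that is purely static and provably constrains the dynamics.
* The barrier exponent is limited by θ, through inequalities that are optimal for every $d\ge2$ and every $\theta\in(0,d-1]$.
* If KTW's value $\theta=d/2$ holds in the sense of (U), relaxation cannot be slower than the Adam-Gibbs law, up to a constant in the exponent.
* The values $\psi\approx1$, $\theta\approx2$ of [5] satisfy (5), and the inequality they appeared to violate is not valid in general.

### B. Caveats and open problems

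* We bound barriers from above. We do not show that a realistic liquid saturates the bounds, that it has $\theta<d-1$, or that it has a Kauzmann transition. For $\theta=d-1$ our exponent is the classical one.
* The models of Sections IV-A and IV-B have inhomogeneous couplings that depend on ℓ, and are taken at low temperature. They establish optimality within the general class. Translation invariance might allow stronger bounds.
* The aging result concerns the free energy, whereas the conjecture of [1] concerns the energy.
* Particles in the continuum and hard-core constraints are not covered.

## Appendix A: Sweeping a sharp interface

Fix the spins outside $U$, and order the sites of $U$ layer by layer. Exchange the spins of α and γ one site at a time. Let $(\eta,\bar\eta)$ be the pair just before site $x$ is exchanged. The map $(\alpha,\gamma)\mapsto(\eta,\bar\eta)$ is a bijection.

The total energy of the pair changes only through interactions that contain both exchanged and unexchanged sites of $U$. Each of these contains one of the at most $2S$ sites of the current and previous layers. Hence

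$$\pi_U(\alpha)\pi_U(\gamma)\le e^{8JS}\pi_U(\eta)\pi_U(\bar\eta).$$

Every single-site conditional probability lies between $e^{-2J}/q$ and $e^{2J}/q$. So the $\pi_U$-marginal of $\bar\eta_x$ is at most $e^{4J}$ times the heat-bath law at $x$ given η. The mean squared increment of $g$ at this step is therefore at most $2e^{12JS}\pi_U(\mathrm{Var}_x\,g)$. The Cauchy-Schwarz inequality over the $|U|$ steps, followed by an average over the outside, gives (7).

## Appendix B: Proof of Theorem 2

The proof combines Holley's free-energy dissipation argument [17] with an approximate factorisation of entropy, in the spirit of [18].

Let $h$ be the density of $\nu_t=\nu P_t$ with respect to π, and put

$$D_U=\pi\big(h\ln(h/\pi_Uh)\big),$$

so that $D_V=D(\nu_t\|\pi)$. We treat two cases together.

* **Aging.** The law ν is arbitrary and (U) holds.
* **Configurational entropy.** The law ν is concentrated on a configuration $z$, and all quantities are averaged over $z\sim\pi$. Then $h$ averages to 1 pointwise, and $D_V$ averages to $|V|\Sigma(t)$.

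**One cut.** For $X\subseteq U$, let $\mathcal H(X)$ be the relative entropy of the spins in $X$, conditional on the spins outside $U$. The chain rule gives

$$D_{A_1\cup B}=D_U-\mathcal H(A_2),\qquad D_{B\cup A_2}=D_U-\mathcal H(A_1).$$

The conditional mutual information of the two walls under $\nu_t$ is non-negative, so

$$D_U\ge\mathcal H(A_1\cup A_2)\ge\mathcal H(A_1)+\mathcal H(A_2)-\nu_t(\ln k).$$

In the aging case, $\nu_t(\ln k)\le\max|w|\le K\mu$. In the other case, the average of $\nu_t(\ln k)$ is $\pi(\ln k)$. Equation (3) gives $\mathbb EM=2\,\mathbb Ew+2\pi(\ln k)$, and $\mathbb Ew\ge0$ because $\mathbb Ee^{-w}=1$. Thus $\pi(\ln k)\le\mathbb EM/2\le K\mu$ under each hypothesis. In both cases,

$$D_U\le D_{A_1\cup B}+D_{B\cup A_2}+K\mu.\tag{16}$$

**Reduction to small boxes.** If the side $L$ of $V$ is at most $2R$, no reduction is needed. Otherwise, divide it into intervals $I_1,\dots,I_N$ of length $R$, the last one possibly shorter.

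Take a box $U$ of length $L$ in one direction, with lateral sides at least $R$. For $j=1,\dots,N-2$, apply (16) to the part of $U$ over $I_j\cup\dots\cup I_N$, with the film over $I_{j+1}$. This replaces $U$ by the slabs over the sets $I_j\cup I_{j+1}$. They cover each site at most twice, and the total error is at most $K|U|R^{\theta-d}$.

Treating the $d$ directions in turn gives

$$D_V\le\sum_QD_Q+2^dK|V|R^{\theta-d}.\tag{17}$$

The boxes $Q$ have sides at most $2R$ and cover each site at most $2^d$ times.

**Inside a box.** For a probability law on a finite set with smallest mass $\pi_{\min}$, Theorem A.1 of [19] implies

$$\mathrm{Ent}(g^2)\le\big[2+\ln(1/\pi_{\min})\big]\mathrm{Var}(g).$$

For $\pi_Q$ the bracket is at most $5J|Q|$. Apply (6) to $g=\sqrt h$, with $\delta=1/(JR^d)$ and $\mathcal B=\mathcal B(2R,\delta)$.

In the aging case, $\mathcal G^c$ has probability zero. In the other case, its contribution to $\pi(\mathrm{Var}_Q\sqrt h)$ is at most $\frac12\mathbb E[\mathbf 1_{\mathcal G^c}(h(\alpha)+h(\gamma))]$. Since $\mathcal G$ does not depend on $z$, this averages to at most δ. Therefore

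$$D_Q\le5J|Q|\,\big[\delta+e^{\mathcal B}\,\mathcal E_Q(\sqrt h)\big].$$

**Integration in time.** The entropy production of a reversible chain satisfies $-\dot D_V\ge\mathcal E(\sqrt h)$. With $t_R=5J(4R)^de^{\mathcal B}$, Eq. (17) becomes

$$D_V\le6\cdot2^dK|V|R^{\theta-d}-t_R\dot D_V.$$

Initially $D_V\le3J|V|$, so

$$D_V(t)/|V|\le6\cdot2^dKR^{\theta-d}+3Je^{-t/t_R}.$$

For $t\ge t_R^2$, the last term is at most $3J/t_R\le R^{-d}$. Finally $2\ln t_R\le c\,\mathcal B$, which proves the theorem. ∎

## Appendix C: More on the weak-plane model

**Proof of (15).** Call a dyadic cube *mixed* if it contains both signs. Call it *minimal* if it is mixed and none of its $2^d$ children is. Minimal cubes are disjoint.

A minimal cube has two adjacent children of opposite signs. If their side is $2^i$, their common face costs $2^{i(d-1)}2^{-i\kappa}=2^{i\theta}\ge1$. A configuration with $N$ minimal cubes thus has $H\ge N$.

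Such a configuration has at most $mN$ mixed cubes, namely the minimal ones and their ancestors. It is determined by the list of minimal cubes and by the signs of the unmixed children of mixed cubes. There are at most $\ell^{dN}2^{2^dmN}=\ell^{(d+2^d)N}$ possibilities. With our choice of β, the sum in (15) is at most $\sum_{N\ge1}\ell^{-N}=1/(\ell-1)$.

**Optimality of the aging bound.** Add an energy $\ell^{\theta-d}/8$ for each minus spin. The proof of (U) is unchanged. Let $\pi'$ be the new Gibbs measure, keep $H$ for the zero-field energy, and recall that $\Delta=\ell^\theta$. By (15), the partition function lies between 1 and 3, and

$$\pi'(\text{all minus})\ge\tfrac13e^{-\beta\Delta/8},\qquad\pi'(H\ge\Delta)\le e^{-\beta\Delta/2},\qquad\pi'(\text{minus majority})\le3e^{-\beta\Delta/16}.$$

Start from all-minus and take $t=e^{\beta\Delta/4}$. By the bottleneck bound, the minus majority is lost before time $t$ with probability at most $3e^{\beta\Delta/8}(1+\ell^dt)e^{-\beta\Delta/2}$, which tends to zero.

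For any event $\mathcal A$, one has $D(\nu_t\|\pi')\ge\nu_t(\mathcal A)\ln[1/\pi'(\mathcal A)]-\ln2$. Applied to the minus majority, this gives for large ℓ

$$\delta f(t)\ge\ell^{\theta-d}/32\qquad\text{at}\qquad T\ln t=\ell^\theta/4.$$

This matches the second inequality of (12) up to a constant.
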